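\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Am}{{\bf A}}\newcommand{\Bm}{{\bf B}}\newcommand{\Cm}{{\bf C}}
\newcommand{\Gm}{{\bf G}}\newcommand{\Hm}{{\bf H}}\newcommand{\Id}{{\bf I}}
\newcommand{\Mm}{{\bf M}}\newcommand{\Om}{{\bf O}}\newcommand{\Sm}{{\bf S}}
\newcommand{\Tm}{{\bf T}}\newcommand{\Wm}{{\bf W}}
\newcommand{\dv}{{\bf d}}\newcommand{\nv}{{\bf n}}\newcommand{\pv}{{\bf p}}
\newcommand{\qv}{{\bf q}}\newcommand{\uv}{{\bf u}}\newcommand{\vv}{{\bf v}}
\newcommand{\wv}{{\bf w}}\newcommand{\xv}{{\bf x}}\newcommand{\yv}{{\bf y}}
\newcommand{\zv}{{\bf z}}
\newcommand{\xiv}{\bm\xi}\newcommand{\thv}{\bm\theta}\newcommand{\Dl}{\bm\Delta}
\newcommand{\Ac}{{\cal A}}\newcommand{\Bc}{{\cal B}}\newcommand{\Dc}{{\cal D}}
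\newcommand{\Gc}{{\cal G}}\newcommand{\Mc}{{\cal M}}\newcommand{\Oc}{{\cal O}}
\newcommand{\Pc}{{\cal P}}\newcommand{\Qc}{{\cal Q}}\newcommand{\Rc}{{\cal R}}
\newcommand{\CN}{{\cal CN}}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{\bf A}

\begin{document}
\title{The Capacity Region of Gaussian Interference Networks with Random Beamforming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a Gaussian network with any number of transmitters and receivers, general channel matrices and arbitrary message demands. Each transmitter passes its codeword through an independent Haar-distributed unitary precoder. Nothing is assumed about the codebooks except a power constraint. We determine the capacity region of this network and prove a strong converse. The region is described by finitely many log-determinant inequalities. It is achieved by superposing isotropic Gaussian codes, with at most $K$ layers per transmitter in the $K$-user interference channel. In particular, stream control and non-uniform power allocation are never needed. The converse rests on a formula for the mutual information of a sum of independently rotated random vectors with arbitrary distributions, which shows that every such vector acts like a layered Gaussian code. We derive this formula from an exact consequence of rotation invariance and a uniqueness result for a first-order partial differential equation on $2\times2$ matrices.
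\end{abstract}

\section{Introduction}
Exact capacity results for Gaussian interference channels are scarce. With two users, the rate-splitting scheme of Han and Kobayashi \cite{hk} comes within one bit of capacity \cite{etw}, and constant-gap results are also known for multiple antennas \cite{kv} and for fast fading \cite{skd}. The exact region is still open; see \cite{qu} for a recent account. With three or more users, Gaussian random codes are no longer even approximately optimal, because interference can be aligned in subspaces or on lattices \cite{cj,mot}. Alignment, however, requires the codebooks of different transmitters to be placed in precise relative positions.

Random beamforming is the opposite design. Each transmitter rotates its signal by a random unitary matrix, without regard to the channel or to the other transmitters. Hoydis, Couillet and Debbah \cite{hcd,chd} computed the large-system mutual information of this scheme for Gaussian signals. They used it to study a question raised by Blum \cite{blum}: how many streams should a transmitter send when it interferes with other links? They searched over the numbers of streams of two transmitters whose receivers treat interference as noise, and found that fewer streams are better at high signal-to-noise ratio (SNR). They also pointed out that optimal strategies for interference channels are unknown even asymptotically. Behind their study lies a more basic question. What is the best that a network of randomly precoded transmitters can do, over all codebooks and all decoders?

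This paper answers that question for any number of users. Our contributions are the following.
\begin{itemize}
\item We find the capacity region and prove a strong converse (Theorem~\ref{th:cap}). There is no condition on the SNR, on the strength of the interference or on the spatial correlation. Layered isotropic Gaussian codes are optimal.
\item We compute the mutual information of a noisy linear mixture of independently rotated random vectors (Theorem~\ref{th:mi}). The vectors may have any distribution, for instance the uniform distribution on a codebook. Each one enters the formula through a single function of one real variable.
\end{itemize}

The theorem has two readings. For a fixed memoryless channel, with one or several antennas, it says that any codebooks operating outside the Gaussian superposition region fail for all but a vanishing fraction of their orientations. For one use of a large Rayleigh fading channel without transmitter channel knowledge, the rotation is supplied by the channel, and the theorem gives the $K$-user capacity region with no restriction on the codes. In both readings one rotation acts on the whole codeword. We do not determine the capacity region of the memoryless interference channel without rotation, which can be larger.

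Section~\ref{sec:sys} describes the model and Section~\ref{sec:lit} reviews the closest earlier results. Section~\ref{sec:main} states our theorems, Section~\ref{sec:ex} gives examples and Section~\ref{sec:con} concludes. Proofs, quoted results and lemmas are in the appendices.

\vspace{6pt}\textbf{Notations}: Vectors and matrices are in boldface. We write $\Am^*$ for the conjugate transpose, $\Am^{\sf T}$ for the transpose, $\adj\Am$ for the adjugate, and $\lVert\Am\rVert$ and $\lVert\Am\rVert_F$ for the spectral and Frobenius norms. The order $\preceq$ is the positive semidefinite order. For real vectors, $\le$, $\wedge$ and $\vee$ act entrywise. Vectors named $\zv$ or $\uv$, with or without indices, are standard complex Gaussian and independent of everything introduced before them. Logarithms are natural, and $h(\cdot)$ is differential entropy.

\section{System model}\label{sec:sys}
There are $K$ transmitters and $J$ receivers. Receiver $j$ observes
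\begin{align}\label{eq:model}
 \yv_j=\sum_{k=1}^K\Hm_{jk}\Wm_k\xv_k+\nv_j ,
\end{align}
where
\begin{itemize}
\item[(i)] $\Hm_{jk}\in\CC^{M_j\times N_k}$ are deterministic channel matrices,
\item[(ii)] $\Wm=(\Wm_1,\dots,\Wm_K)$ are independent Haar-distributed unitary matrices of sizes $N_k$, known to the receivers,
\item[(iii)] $\xv_k\in\CC^{N_k}$ is the codeword of transmitter $k$, taken from a codebook that does not depend on $\Wm$ and satisfying $\lVert\xv_k\rVert^2\le N_kP_k$, with $P_k>0$,
\item[(iv)] $\nv_j\sim\CN(0,\Id_{M_j})$ is noise, independent of the codewords and precoders.
\end{itemize}
All dimensions and matrices depend on an integer $N\to\infty$. We write $\Pc=\prod_k[0,P_k]$ and make two assumptions.

\begin{assumption}\label{as:1}
$N_k/N\to\bar c_k\in(0,\infty)$, and $M_j/N$ and $\lVert\Hm_{jk}\rVert$ are bounded.
\end{assumption}
\begin{assumption}\label{as:2}
For all $j$ and $\pv\in\Pc$, the following limit exists:
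\begin{align}\label{eq:psi}
 \Psi_j(\pv)=\lim_{N\to\infty}\frac1N\log\det\Big(\Id+\sum_{k=1}^Kp_k\Hm_{jk}\Hm_{jk}^*\Big).
\end{align}
\end{assumption}
Under \textbf{A}~\ref{as:1} the functions on the right are uniformly Lipschitz, so \textbf{A}~\ref{as:2} always holds along a subsequence.

The messages are independent and uniform on sets $\Mc_k$, with $\frac1N\log|\Mc_k|\to R_k$. Receiver $j$ must decode the messages of a set $\Dc_j\subset\{1,\dots,K\}$, and every message is wanted by some receiver. The $K$-user interference channel has $J=K$ and $\Dc_j=\{j\}$. An error occurs if some receiver fails, and its probability is averaged over messages, precoders and noise. The \emph{capacity region} is the set of $(R_1,\dots,R_K)$ for which this probability can be made to vanish. It is closed, by a diagonal argument.

\begin{remark}
The choice $\Hm_{jk}=\Id_N\otimes\Hm^0_{jk}$ describes $N$ uses of a fixed multi-antenna channel. Then $\Psi_j(\pv)=\log\det(\Id+\sum_kp_k\Hm^0_{jk}\Hm^{0*}_{jk})$, and $R_k$ is in nats per channel use. Alternatively, $N$ may count antennas or subcarriers, as in \cite{hcd}.
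\end{remark}

\begin{remark}\label{rem:streams}
In \cite{hcd}, transmitter $k$ uses $n_k\le N_k$ columns of $\Wm_k$ and a diagonal power allocation. This is the special case of \eqref{eq:model} in which $N_k-n_k$ entries of $\xv_k$ are zero and the others are scaled. A fixed linear precoder placed after $\Wm_k$ can be absorbed in the channel matrices. A transmitter that splits its message into separately encoded and separately rotated parts counts as several transmitters.
\end{remark}

\section{State-of-the-art}\label{sec:lit}
Optimal rates for interference networks are known for specific random code ensembles. Baccelli, El Gamal and Tse \cite{bet} treated Gaussian point-to-point codes. Bandemer, El Gamal and Kim \cite{bek} treated random superposition codes, for which the output entropy is a minimum over the sets of decoded layers. These converses use the independence of the randomly drawn codewords. In \eqref{eq:model} the codebook is arbitrary, and the rotation preserves all of its internal geometry.

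For Gaussian inputs, the mutual information of \eqref{eq:model} was found in \cite{hcd,chd}. For inputs with independent and identically distributed (i.i.d.) entries and a rotationally invariant matrix, it was predicted by the replica method \cite{tuk,tcvs}. Reeves \cite{reeves} proposed related formulas for networks, in terms of transforms of mutual information over Gaussian channels. For i.i.d.\ inputs, the prediction was proved for Gaussian matrices \cite{rp,bdmk}, for a class of matrix products \cite{bmmk}, and under a high-temperature condition \cite{lfsw}. These results do not apply to codewords, whose entries may depend on each other in any way.

We will use the following form of Costa's concavity of entropy power \cite{costa}, also known as the single-crossing property of the minimum mean-square error (MMSE) \cite{gwsv}.

\begin{theorem}[\cite{costa,gwsv}]\label{th:env}
Let $\xiv\in\CC^n$ satisfy $\EE\lVert\xiv\rVert^2\le nP$, let $\Gc$ be any side information, and put $I(s)=\frac1nI(\xiv;\sqrt s\,\xiv+\zv\mid\Gc)$. Then
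\begin{align}\label{eq:env}
 I(s)=\min_{0\le p\le P}\big\{\log(1+sp)+\rho(p)\big\},\qquad
 \rho(p)=\sup_{s\ge0}\big\{I(s)-\log(1+sp)\big\}.
\end{align}
The same holds for every pointwise limit of such functions. The function $\rho$ is nonnegative, nonincreasing and lower semicontinuous, and $\rho(P)=0$.
\end{theorem}

Indeed, $I'(s)$ is the MMSE per entry, $m(s)$. Linear estimation of the residual gives $m(s')\le m(s)/(1+(s'-s)m(s))$ for $s'\ge s$. Hence $m(s)=\pi(s)/(1+s\pi(s))$ with $\pi$ nonincreasing and $\pi(0)\le P$. For $p=\pi(s)$, the supremum in \eqref{eq:env} is therefore attained at $s$, and the existence of such a $p$ passes to limits.

Formula \eqref{eq:env} is the mutual information of a Gaussian superposition code whose layers above the power level $p$ carry total rate $\rho(p)$. The extremal role of such codes on the scalar channel was studied by Bustin and Shamai \cite{bs}. We show that, after a random rotation, an input behaves like this layered code in every linear mixture with other rotated inputs.

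\section{Main Results}\label{sec:main}
Let $\mu=\mu_1\otimes\dots\otimes\mu_K$, where $\mu_k$ is any probability measure on the ball $\lVert\xv_k\rVert^2\le N_kP_k$, depending on $N$. Let $\Am=(\Am_1,\dots,\Am_K)$ be matrices satisfying \textbf{A}~\ref{as:1} and \textbf{A}~\ref{as:2}, with limit $\Psi_\Am$ in \eqref{eq:psi}. Define
\begin{align*}
 \yv=\sum_{k=1}^K\Am_k\Wm_k\xv_k+\zv,\qquad
 \imath_N(\Am)=\frac1N\log\frac{f(\yv\mid\xv,\Wm)}{f_\mu(\yv\mid\Wm)} ,
\end{align*}
where $f_\mu$ is the density of $\yv$ when $\xv=(\xv_1,\dots,\xv_K)$ has law $\mu$. A general $\mu$ may be a mixture of parts that behave differently. The theorem therefore first passes to a set of inputs whose probability is not exponentially small.

\begin{theorem}[Mutual information]\label{th:mi}
Fix finitely many such sequences $\Am$, and Borel sets $\Bc_N$ with $\liminf\mu(\Bc_N)>0$. There exist a subsequence and sets $\Ac_N\subset\Bc_N$ with $\log\mu(\Ac_N)=o(N)$ such that the following hold when $\xv$ has law $\mu(\cdot\mid\Ac_N)$.
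\begin{itemize}
\item[(i)] The limits $I_k(s)=\lim\frac1NI(\xv_k;\sqrt s\,\xv_k+\zv)$ exist for all $k$ and $s\ge0$.
\item[(ii)] With $\rho_k(p)=\sup_{s\ge0}\{I_k(s)-\bar c_k\log(1+sp)\}$, each of the sequences $\Am$ satisfies
\begin{align}\label{eq:formula}
 \imath_N(\Am)\ \xrightarrow{\ L^1\ }\ \min_{\pv\in\Pc}\Big\{\Psi_\Am(\pv)+\sum_{k=1}^K\rho_k(p_k)\Big\}.
\end{align}
\end{itemize}
\end{theorem}

The same functions $\rho_k$ serve for all the matrices, hence for all receivers. If each input is information stable on its own, no conditioning is needed.

\begin{cor}\label{cor:stable}
Let $\xv\sim\mu$. Suppose that, for all $k$ and $s$, the information density between $\xv_k$ and $\sqrt s\,\xv_k+\zv$, divided by $N$, converges in probability to a constant $I_k(s)$. Then $\frac1NI(\xv;\yv\mid\Wm)$ converges to the right-hand side of \eqref{eq:formula}.
\end{cor}

We now describe the capacity region.

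\begin{definition}\label{def:R}
A rate tuple belongs to $\Rc$ if there are finite sets $\Qc_k\subset[0,P_k]$ containing $0$ and $P_k$, and nonincreasing functions $\rho_k:\Qc_k\to\RR_+$ with $\rho_k(0)=R_k$ and $\rho_k(P_k)=0$, such that for every $j$ the function
\begin{align*}
 \Phi_j(\pv)=\Psi_j(\pv)+\sum_{k=1}^K\rho_k(p_k),\qquad\pv\in\Qc_1\times\dots\times\Qc_K,
\end{align*}
has a minimizer $\qv_j$ with $q_{jk}=0$ for all $k\in\Dc_j$.
\end{definition}

Consecutive points $a<b$ of $\Qc_k$ describe a layer of power $b-a$ and rate $\rho_k(a)-\rho_k(b)$. Receiver $j$ decodes the layers of transmitter $k$ above the level $q_{jk}$ and treats the rest as noise.

\begin{theorem}[Capacity region]\label{th:cap}
Under \textbf{A}~\ref{as:1} and \textbf{A}~\ref{as:2}, the capacity region of \eqref{eq:model} is $\Rc$. It is achieved by superposition of isotropic Gaussian codes. If $(R_1,\dots,R_K)\notin\Rc$, the error probability of every sequence of codes with these rates tends to one.
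\end{theorem}

\begin{remark}\label{rem:finite}
Points of $\Qc_k$ other than $0$, $P_k$ and the $q_{jk}$ can be deleted. The $K$-user interference channel thus needs at most $K$ layers per transmitter. Its region is described by $K(K-1)$ power levels and as many auxiliary rates, and for fixed levels all conditions are linear in the rates. For $K=2$ the layers are the private and common messages of \cite{hk}. No convex hull is taken, since the rotation does not preserve time sharing.
\end{remark}

Together with Remark~\ref{rem:streams}, the theorem settles the stream-control question for networks with optimal receivers.

\begin{cor}[Stream control]\label{cor:streams}
Every rate tuple that is achievable with some numbers of streams, power allocations, codebooks and decoders is also achievable when each transmitter uses all $N_k$ streams with equal power and a layered Gaussian code.
\end{cor}

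\begin{remark}\label{rem:random}
Let the $\Hm_{jk}$ be random, independent of the other variables and known to the receivers. Suppose that \textbf{A}~\ref{as:1} and \textbf{A}~\ref{as:2} hold almost surely with deterministic $\Psi_j$. Then Theorem~\ref{th:cap} remains valid, whether or not the transmitters know the $\Hm_{jk}$. The converse holds for almost every realization, the random codes used for achievability depend on the channel only through the $\Psi_j$, and dominated convergence applies to both error probabilities. This covers the correlated fading channels of \cite{hcd} whenever their deterministic equivalents converge.
\end{remark}

\section{Examples}\label{sec:ex}
\subsection{Large Rayleigh fading networks}
Let the $\Hm_{jk}$ be independent with i.i.d.\ $\CN(0,\alpha_{jk}/N)$ entries, unknown to the transmitters, and let $M_j/N\to\beta_j>0$. The families $(\Hm_{jk}\Wm_k)$ and $(\Hm_{jk})$ have the same law, so the precoders can be omitted. By Remark~\ref{rem:random}, $\Rc$ is the capacity region per antenna of one use of the channel, over all codes. The classical large-system formula \cite{tv} gives
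\begin{align*}
 \Psi_j(\pv)=\min_{0<\eta\le1}\Big\{\sum_{k=1}^K\bar c_k\log(1+\eta\beta_j\alpha_{jk}p_k)+\beta_j(\eta-1-\log\eta)\Big\}.
\end{align*}

\subsection{Stream control as layering}
Take $N_k=N$ and a Gaussian input that spreads the power $P$ evenly over a fraction $c\in(0,1)$ of the streams. Corollary~\ref{cor:stable} applies after conditioning on a slightly larger ball. Here $I(s)=c\log(1+sP/c)$, so
\begin{align*}
 \rho(p)=c\log\frac Pp-(1-c)\log\frac{1-cp/P}{1-c},\qquad 0<p\le P.
\end{align*}
This input interferes exactly like a full-rank code with a continuum of layers. As a check, take two such inputs with $c=P=\frac12$ and $\Am_1=\Am_2=\Id$. The minimum in \eqref{eq:formula} is at $p_1=p_2=(\sqrt3-1)/2$ and equals $\log\frac{2+\sqrt3}{2}$. This is the integral of $\log(1+x)$ against the arcsine law on $[0,2]$, the spectrum of a sum of two free projections of trace $\frac12$.

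\subsection{The cost of losing alignment}
Consider the single-antenna $K$-user interference channel, $\Hm_{jk}=a_{jk}\Id_N$, with all $a_{jk}\neq0$. Put $\gamma=\max_{j,k}\big|\log|a_{jk}|^2\big|$ and $\Phi(\pv)=\log(1+\sum_kp_k)+\sum_k\rho_k(p_k)$. Since $|\Phi_j-\Phi|\le\gamma$, each $\qv_j$ minimizes $\Phi$ to within $2\gamma$. The function $\Phi$ is submodular and $\qv_1\wedge\dots\wedge\qv_K=0$, so
\begin{align*}
 \sum_kR_k=\Phi(0)\le\min\Phi+2K\gamma\le\log\Big(1+\sum_kP_k\Big)+2K\gamma .
\end{align*}
The network has one degree of freedom, against $K/2$ without rotation for almost all real gains \cite{mot}. For such gains and $K\ge3$, the region $\Rc$ is thus strictly smaller than the unrestricted capacity region at high SNR.

\section{Conclusion}\label{sec:con}
We have determined the capacity region of Gaussian interference networks with random beamforming. After a random rotation, a codebook affects every receiver only through its mutual information over a scalar Gaussian channel, and a layered Gaussian code can reproduce that effect. Any gain over Gaussian superposition must therefore come from the orientation of the codebooks relative to each other or to the channel. Two natural problems are not covered here: coding jointly across several independently rotated blocks, and replacing Haar matrices by scramblers of low complexity.

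\appendices
\section{Proofs}\label{app:proofs}
The proof of Theorem~\ref{th:mi} replaces the inputs by Gaussian vectors, one at a time. Each replacement is a problem about two vectors, which we solve by identifying a limiting mutual information as the unique solution of a differential equation. The use of such equations follows Mourrat \cite{mourrat}. The way we differentiate along the unitary group is modeled on the argument of Pastur and Vasilchuk \cite{pv} for resolvents.

\begin{IEEEproof}[Proof of Theorem~\ref{th:mi}]

\emph{Step 1: Reductions.}
The statement is unchanged if $\Am_k$ is divided and $\xv_k$ multiplied by a constant. We may thus assume $\lVert\Am_k\rVert\le\frac12$. For rational $\epsilon\in(0,\frac12)$, append to $\yv$ the observations $\epsilon\Wm_k\xv_k+\zv_k$, $k=1,\dots,K$. The enlarged matrices satisfy
\begin{align}\label{eq:cond}
 \epsilon^2\Id\preceq\Am_k^*\Am_k\preceq\Id .
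\end{align}
This changes the mutual information, and the log-determinant in \eqref{eq:psi}, by at most $\epsilon^2\sum_kN_kP_k$.

We apply Lemma~\ref{lem:reg} to a countable family of linear observations, in the sense of Appendix~\ref{app:lemmas}. The family consists of:
\begin{itemize}
\item the original outputs $\yv$, and $\sqrt s\,\Wm_k\xv_k+\zv$ for all $k$ and rational $s$;
\item the vectors $\yv^{(k)}$, $\yv_\perp$ and $(\yv_\Sm,\yv_\perp)$ defined below, for all $k$, all the enlarged matrices, and all rational powers and matrices $\Sm$.
\end{itemize}
None of these definitions involves $\Ac_N$. The lemma supplies $\Ac_N$ and a subsequence. From now on $\xv\sim\nu=\mu(\cdot\mid\Ac_N)$, and limits are taken along the subsequence. Claim (i) follows, first for rational $s$ and then by uniform Lipschitz continuity. Also, $\imath_N(\Am)$ converges in $L^1$ to $\lim\frac1NI(\xv;\yv\mid\Wm)$. It remains to compute this limit, and by letting $\epsilon\to0$ it suffices to do so under \eqref{eq:cond}.

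For $0\le k\le K$, let
\begin{align*}
 \yv^{(k)}=\sum_{l\le k}\sqrt{p_l}\,\Am_l\uv_l+\sum_{l>k}\Am_l\Wm_l\xv_l+\zv,\qquad
 h_k(p_1,\dots,p_k)=\lim\frac{h(\yv^{(k)}\mid\Wm)-h(\zv)}N .
\end{align*}
Raising $p_l$ by $\delta$ raises the entropy by an amount between $0$ and $\delta N_l$. So the limits exist for all powers and are Lipschitz. The number $h_0$ is the limit we seek, and $h_K=\Psi_\Am$. The theorem follows once we show
\begin{align}\label{eq:replace}
 h_{k-1}(p_1,\dots,p_{k-1})=\min_{0\le p_k\le P_k}\big\{h_k(p_1,\dots,p_k)+\rho_k(p_k)\big\}.
\end{align}
By continuity we may take $p_1,\dots,p_{k-1}$ rational.

\vspace{4pt}\emph{Step 2: A problem with two vectors.}
Fix $k$, and put $n=N_k$ and $\vv=\Wm_k\xv_k$. Split the noise as $\zv=\Am_k\zv_0+(\Id-\Am_k\Am_k^*)^{1/2}\zv_1$. Then $\yv^{(k-1)}=\Am_k(\vv+\zv_0)+\bm\zeta$, where $\bm\zeta$ involves none of $\xv_k$, $\Wm_k$ and $\zv_0$. Let $\xiv=(\Am_k^*\Am_k)^{-1}\Am_k^*\bm\zeta\in\CC^n$. Let $\yv_\perp$ be the coordinates of $\bm\zeta$ in an orthonormal basis of the orthogonal complement of the range of $\Am_k$. A linear change of variables gives
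\begin{align}\label{eq:change}
 h(\yv^{(k-1)}\mid\Wm)=h(\vv+\xiv+\zv_0\mid\yv_\perp,\Wm)+h(\yv_\perp\mid\Wm)+\log\det(\Am_k^*\Am_k).
\end{align}The same identity holds for $\yv^{(k)}$, with $\sqrt{p_k}\,\uv_k$ in place of $\vv$.

Stack $\vv$ and $\xiv$ into $\thv\in\CC^{2n}$. By \eqref{eq:cond}, all moments of $\lVert\thv\rVert^2/n$ are bounded in $N$. Choose $\kappa\ge\max(1,P_k)$ with $\EE\lVert\thv\rVert^2\le\kappa n$. For Hermitian $2\times2$ matrices $\Sm\succeq0$, define
\begin{align*}
 \yv_\Sm=(\Sm^{1/2}\otimes\Id_n)\thv+\zv',\qquad F_N(\Sm)=\frac1nI(\thv;\yv_\Sm\mid\yv_\perp,\Wm).
\end{align*}
The Gaussian part of $\yv_\perp$ has covariance at least $\Id$, and $\zv'$ is independent of it. Hence $\yv_\perp$ and $(\yv_\Sm,\yv_\perp)$ are indeed linear observations.

By Theorem~\ref{th:deriv}, $F_N$ is concave and its gradient is a $2\times2$ MMSE matrix. This gradient lies between $0$ and $\kappa\Id$, is at most $\Sm^{-1}$, and is nonincreasing in $\Sm$. Moreover $0\le F_N(\Sm)\le2\log(1+\kappa\lVert\Sm\rVert)$. Thus $F_N$ converges everywhere to a concave Lipschitz function $F$. Multiplying $\Wm_k$ by a phase shows that $F$ depends on the off-diagonal entry of $\Sm$ only through its modulus.

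Let $\jmath_N(\Sm)$ be the conditional information density whose mean is $nF_N(\Sm)$. We claim that
\begin{align}\label{eq:conc}
 \jmath_N(\Sm_N)/n\xrightarrow{\ L^1\ }F(\Sm)\quad\text{whenever }\Sm_N\to\Sm\succ0 .
\end{align}
For a fixed rational matrix this follows from Lemma~\ref{lem:reg}. In general, choose a rational $\Sm'$ close to $\Sm$ with $0\prec\Sm'\prec\Sm$. For large $N$, the observation at $\Sm_N$ is equivalent to one at $\Sm'$ together with an independent one at $\Sm_N-\Sm'$. The latter adds an information density $\jmath$ with $\EE\jmath\le\kappa n\lVert\Sm_N-\Sm'\rVert$. Since $\EE e^{-\jmath}\le1$, we have $\EE|\jmath|\le\EE\jmath+2$, and \eqref{eq:conc} follows.

Next consider diagonal $\Sm$. Under $\nu$, the mutual information between $\xv_k$ and the other inputs is at most $D(\nu\Vert\mu)=o(N)$. Therefore
\begin{align}\label{eq:diag}
 F(\diag(s_1,s_2))=I_k(s_1)/\bar c_k+I_\xi(s_2),\qquad
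 I_\xi(s)=\lim\frac1nI(\xiv;\sqrt s\,\xiv+\zv\mid\yv_\perp,\Wm).
\end{align}

\vspace{4pt}\emph{Step 3: The differential equation.}
Let $\Oc$ be the set of real symmetric $\Sm\succ0$ with off-diagonal entry $\tau>0$. Suppose that the restriction of $F$ to $\Oc$ is differentiable at $\Sm$, with gradient $\Gm=(g_{lm})$. By phase invariance, $F$ is then also differentiable at $\Sm$ as a function of Hermitian matrices, with the same gradient. We prove that
\begin{align}\label{eq:pde}
 g_{12}+\tau\det\Gm=0 .
\end{align}

For a $2n\times2n$ matrix $\Tm\succ0$, let $\Cm$ and $\tilde\Cm$ be the conditional covariance and pseudo-covariance of $\thv$ given $\Gc=(\Tm^{1/2}\thv+\zv',\yv_\perp,\Wm)$. Put $\bar\Cm(\Tm)=\EE\Cm$. Partition these matrices into $n\times n$ blocks, and let $\hat\Gm$ be the random $2\times2$ matrix with entries $\hat g_{lm}=\frac1n\tr\Cm_{lm}$. For $\Tm=\Sm\otimes\Id_n$ we have $\EE\hat\Gm=\nabla F_N(\Sm)$.

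The matrix $\Wm_k$ is Haar distributed and independent of $(\xv_k,\xiv,\yv_\perp)$ and the other precoders. Hence, for every $\Om=\diag(\Om_1,\Id_n)$ with $\Om_1$ unitary,
\begin{align*}
 \bar\Cm(\Om\Tm\Om^*)=\Om\bar\Cm(\Tm)\Om^* .
\end{align*}
Take $\Tm=\Sm\otimes\Id_n$ and $\Om_1=e^{t\bm\omega}$ with $\bm\omega$ skew-Hermitian, and differentiate at $t=0$. The derivative of $\Om\Tm\Om^*$ is $\Dl=\tau\big(\begin{smallmatrix}0&\bm\omega\\-\bm\omega&0\end{smallmatrix}\big)$. By Theorem~\ref{th:deriv}, the $(1,2)$ block of the differentiated identity is
\begin{align*}
 \bm\omega\bar\Cm_{12}=-\tau\,\EE\big[\Cm_{11}\bm\omega\Cm_{22}-\Cm_{12}\bm\omega\Cm_{12}\big]-\EE\big[\tilde\Cm\Dl^{\sf T}\tilde\Cm^*\big]_{12}.
\end{align*}
Both sides are complex linear in $\bm\omega$, so this holds for all $n\times n$ matrices $\bm\omega$. Let $\bm\omega$ be the matrix with a single $1$ in position $(a,b)$, take the $(a,b)$ entry of both sides, and sum over $a$ and $b$. The last term contributes two sums of entrywise products of blocks of $\tilde\Cm$ and $\tilde\Cm^*$. The Cauchy--Schwarz inequality then gives
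\begin{align}\label{eq:ward}
 \Big|\EE\hat g_{12}+\tau\,\EE\big[\hat g_{11}\hat g_{22}-\hat g_{12}^2\big]\Big|\le\frac{2\tau}{n^2}\,\EE\lVert\tilde\Cm\rVert_F^2 .
\end{align}

We use \eqref{eq:ward} at a nearby point. By Theorem~\ref{th:deriv}, $-\frac{d}{dt}\tr\bar\Cm(\Tm+t\Id)\ge\EE\lVert\tilde\Cm\rVert_F^2$, while $0\le\tr\bar\Cm\le\kappa n$. So there is $t_N\in[0,n^{-1/2}]$ such that $\EE\lVert\tilde\Cm\rVert_F^2\le\kappa n^{3/2}$ at $\Sm_N=\Sm+t_N\Id$. At $\Sm_N$, the right-hand side of \eqref{eq:ward} tends to zero. Concavity gives $\EE\hat\Gm\to\Gm$.

It remains to show that $\hat\Gm$ concentrates. Fix $\wv\in\CC^2$ and $\delta>0$. The extra observation $\dv=\sqrt\delta\,(\wv^*\otimes\Id_n)\thv+\zv''$ raises $\Sm_N$ by $\delta\wv\wv^*$. Let $\jmath$ be its information density given $\Gc$. By \eqref{eq:conc},
\begin{align*}
 \frac{\jmath}{n\delta}\xrightarrow{\ L^1\ }a_\delta=\frac{F(\Sm+\delta\wv\wv^*)-F(\Sm)}{\delta}.
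\end{align*}
The mutual information of a Gaussian channel is at most the total variance of its input. Hence $\EE[\jmath\mid\Gc]\le n\delta\,\wv^*\hat\Gm\wv$, and so $\EE(a_\delta-\wv^*\hat\Gm\wv)^+\to0$. Together with $\EE\hat\Gm\to\Gm$, this yields
\begin{align*}
 \limsup\EE\big|\wv^*\hat\Gm\wv-\wv^*\Gm\wv\big|\le2(\wv^*\Gm\wv-a_\delta).
\end{align*}
The right-hand side vanishes as $\delta\to0$. Since $\wv$ is arbitrary, $\hat\Gm\to\Gm$ in $L^1$. All moments of $\hat\Gm$ are bounded, so we can pass to the limit in \eqref{eq:ward}. This proves \eqref{eq:pde}.

\vspace{4pt}\emph{Step 4: Identification of the limit.}
Gradients of $F_N$ converge at points where $F$ is differentiable. Steps 2 and 3 thus show that $F$ is admissible in the sense of Definition~\ref{def:adm}. Let $\rho_\xi$ be the transform \eqref{eq:env} of $I_\xi$, and set
\begin{align*}
 U(\Sm)=\min_{p\in[0,P_k],\ p'\in[0,\kappa]}\Big\{\log\det\big(\Id+\diag(p,p')\Sm\big)+\rho_k(p)/\bar c_k+\rho_\xi(p')\Big\}.
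\end{align*}
By Lemma~\ref{lem:U}, $U$ is admissible. By \eqref{eq:diag} and Theorem~\ref{th:env}, $U=F$ on diagonal matrices. Lemma~\ref{lem:unique} gives $U=F$ on the closure of $\Oc$.

The matrix $\Sm_1=\big(\begin{smallmatrix}1&1\\1&1\end{smallmatrix}\big)$ corresponds to observing $\vv+\xiv+\zv_0$. Minimizing over $p'$ with \eqref{eq:env}, we obtain
\begin{align}\label{eq:F1}
 F(\Sm_1)=\min_{0\le p\le P_k}\Big\{\rho_k(p)/\bar c_k+\log(1+p)+I_\xi\Big(\frac1{1+p}\Big)\Big\}.
\end{align}
On the other hand, \eqref{eq:change} and its counterpart for $\yv^{(k)}$ give
\begin{align*}
 h_{k-1}-h_k=\bar c_k\Big[F(\Sm_1)-\log(1+p_k)-I_\xi\Big(\frac1{1+p_k}\Big)\Big].
\end{align*}
Combined with \eqref{eq:F1}, this is \eqref{eq:replace}.
\end{IEEEproof}

\vspace{8pt}\begin{IEEEproof}[Proof of Corollary~\ref{cor:stable}]
Let $\varphi(\xv)=\EE[\imath_N(\Am)\mid\xv]$, and let $\varphi_{k,s}(\xv)$ be the corresponding function for the observation $\sqrt s\,\Wm_k\xv_k+\zv$. By Lemma~\ref{lem:conc}, these functions are bounded, and $\varphi_{k,s}\to I_k(s)$ in $\mu$-probability. It suffices to show that $\varphi$ converges in probability to the right-hand side $V$ of \eqref{eq:formula}.

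Suppose not. Along a subsequence, there are then $\delta>0$ and sets $\Bc_N$ of measure bounded below on which $|\varphi-V|\ge\delta$. By a diagonal argument we can also arrange that $\varphi_{k,s}\to I_k(s)$ uniformly on $\Bc_N$ for every rational $s$. Apply Theorem~\ref{th:mi} to these sets. By the last claim of Lemma~\ref{lem:conc}, the limits in (i) are the given functions $I_k$. So (ii) gives $\varphi\to V$ in $L^1(\mu(\cdot\mid\Ac_N))$, a contradiction.
\end{IEEEproof}

\vspace{8pt}\begin{IEEEproof}[Proof of Theorem~\ref{th:cap}]

\emph{Converse.}
Suppose that a sequence of codes succeeds with probability at least $2\beta>0$ for infinitely many $N$. We show that its rates lie in $\Rc$. Let $\mu_k$ be the law of the codeword of transmitter $k$. Let $\Bc_N$ be the set of codeword tuples whose conditional success probability is at least $\beta$. Then $\mu(\Bc_N)\ge\beta$ for those $N$.

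Write $\Hm_j=(\Hm_{j1},\dots,\Hm_{jK})$, and obtain $\Hm_j^\circ$ by setting the blocks with $k\in\Dc_j$ to zero. Apply Theorem~\ref{th:mi} to these $2J$ sequences. It gives a law $\nu=\mu(\cdot\mid\Ac_N)$, functions $\rho_k$, and limits $V_j$ and $V_j^\circ$ in \eqref{eq:formula}. Each $\rho_k$ is nonincreasing, with $\rho_k(P_k)=0$. Since $\xv_k$ takes at most $|\Mc_k|$ values,
\begin{align}\label{eq:rho0}
 \rho_k(0)=\sup_sI_k(s)\le R_k .
\end{align}

Because $\mu$ is a product measure,
\begin{align*}
 \imath_N(\Hm_j)-\imath_N(\Hm_j^\circ)=\frac1N\log\frac{f_\mu(\yv_j\mid(\xv_k)_{k\in\Dc_j},\Wm)}{f_\mu(\yv_j\mid\Wm)} .
\end{align*}
Fix $\gamma>0$. Consider the event that receiver $j$ succeeds while this quantity is at most $\frac1N\sum_{k\in\Dc_j}\log|\Mc_k|-\gamma$. Summing over the disjoint decoding regions, as in \cite{vh}, shows that its probability under $\mu$ is at most $e^{-\gamma N}$. Its probability under $\nu$ is at most $e^{-\gamma N}/\mu(\Ac_N)$, which tends to zero. But success has probability at least $\beta$ under $\nu$, and the quantity converges in probability to $V_j-V_j^\circ$. Hence
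\begin{align}\label{eq:dec}
 V_j\ge V_j^\circ+\sum_{k\in\Dc_j}R_k .
\end{align}

Define $\Phi_j=\Psi_j+\sum_k\rho_k$ on $\Pc$, so that $V_j=\min\Phi_j$. In the formula for $V_j^\circ$, the coordinates in $\Dc_j$ contribute $\min\rho_k=0$. So there is $\qv_j\in\Pc$, vanishing on $\Dc_j$, with $V_j^\circ=\Psi_j(\qv_j)+\sum_{k\notin\Dc_j}\rho_k(q_{jk})$. By \eqref{eq:rho0} and \eqref{eq:dec},
\begin{align*}
 V_j\le\Phi_j(\qv_j)=V_j^\circ+\sum_{k\in\Dc_j}\rho_k(0)\le V_j^\circ+\sum_{k\in\Dc_j}R_k\le V_j .
\end{align*}
Equality holds throughout. Thus $\qv_j$ minimizes $\Phi_j$, and $\rho_k(0)=R_k$ for $k\in\Dc_j$. Every $k$ lies in some $\Dc_j$. Restricting $\rho_k$ to $\Qc_k=\{0,P_k,q_{1k},\dots,q_{Jk}\}$ shows that the rates belong to $\Rc$.

\vspace{4pt}\emph{Achievability.}
This is superposition coding with joint decoding. Take a point of $\Rc$ and $\delta\in(0,1)$. For $\pv\in\prod_k\Qc_k$ with $\pv\ge\qv_j$, put $r_j(\pv)=\sum_k[\rho_k(q_{jk})-\rho_k(p_k)]$. The minimality of $\qv_j$ gives $r_j(\pv)\le\Psi_j(\pv)-\Psi_j(\qv_j)$. By continuity there is $\lambda<1$ such that
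\begin{align}\label{eq:backoff}
 \Psi_j(\lambda\pv)-\Psi_j(\lambda\qv_j)>(1-\delta/2)\,r_j(\pv)\quad\text{whenever }r_j(\pv)>0 .
\end{align}

The layer between consecutive points $a<b$ of $\Qc_k$ carries $\lceil e^{N(1-\delta)(\rho_k(a)-\rho_k(b))}\rceil$ messages. For each value of the messages of this layer and of the layers above it, draw an independent $\CN(0,\lambda(b-a)\Id)$ vector. The codeword is the sum of its layers. It violates the power constraint with vanishing probability. In that case the transmitter sends zero, and we count an error.

For a candidate tuple of messages, let $\ell(\pv)$ be the Gaussian log-likelihood of $\yv_j$ given the layers above $\pv$, with the lower layers regarded as noise. Receiver $j$ looks for the unique messages of the layers above $\qv_j$ such that
\begin{align*}
 \ell(\qv_j)-\ell(\pv)>N(1-\delta/2)\,r_j(\pv)\quad\text{for all }\pv\ge\qv_j\text{ with }r_j(\pv)>0 .
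\end{align*}
For the true messages, the left-hand side is a difference of log-determinants plus a centered term of variance $O(N)$. By \eqref{eq:backoff}, they pass with probability tending to one.

For a wrong tuple, let $p_k$ be the upper boundary of the highest wrong layer of transmitter $k$, or $q_{jk}$ if there is none. A wrong layer has positive rate, so $r_j(\pv)>0$. There are $O(e^{N(1-\delta)r_j(\pv)})$ tuples with a given $\pv$. Given $\Wm$ and the layers above $\pv$, their remaining layers are independent of $\yv_j$. By Markov's inequality, each passes with probability at most $e^{-N(1-\delta/2)r_j(\pv)}$. The union bound tends to zero.

Since $q_{jk}=0$ for $k\in\Dc_j$, every wanted message is recovered. So $(1-\delta)(R_1,\dots,R_K)$ is achievable, and we let $\delta\to0$.
\end{IEEEproof}

\section{Related results}\label{app:related}
The next statement is the result of \cite{pp,rpd} for real vectors, applied to real and imaginary parts.

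\begin{theorem}[\cite{pp,rpd}]\label{th:deriv}
Let $\thv$ be a complex random vector with finite fourth moments. For $\Tm\succeq0$, let $I(\Tm)=I(\thv;\Tm^{1/2}\thv+\zv)$. Let ${\bf e}$ be the error of the conditional mean, and let $\Cm$ and $\tilde\Cm$ be the conditional expectations of ${\bf e}{\bf e}^*$ and ${\bf e}{\bf e}^{\sf T}$. Then $I$ is concave. For $\Tm\succ0$ and Hermitian $\Dl$, the derivatives in the direction $\Dl$ are
\begin{align*}
 \partial_\Dl I=\tr(\Dl\,\EE\Cm),\qquad
 \partial_\Dl\EE\Cm=-\EE\big[\Cm\Dl\Cm+\tilde\Cm\Dl^{\sf T}\tilde\Cm^*\big].
\end{align*}
By averaging, the same holds with side information.
\end{theorem}

\begin{theorem}[\cite{mm}]\label{th:haar}
If a real function on the $n\times n$ unitary group is $L$-Lipschitz for the Frobenius norm, its variance under Haar measure is at most $CL^2/n$, where $C$ is an absolute constant.
\end{theorem}

We also use three facts about finite concave functions on open convex sets \cite[Sections 24 and 25]{rock}. They are differentiable on a dense set. They are differentiable at a point if and only if the gradients at nearby points of differentiability have a single limit there. Finally, if $F_N\to F$ and $\Sm_N\to\Sm$, every limit of supergradients of $F_N$ at $\Sm_N$ is a supergradient of $F$ at $\Sm$.

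\section{Useful Lemmas}\label{app:lemmas}
A \emph{linear observation} is a sequence $\yv=\sum_k\Bm_k\Wm_k\xv_k+\nv$, where the $\Bm_k$ are deterministic and $\nv\sim\CN(0,\bm\Sigma)$ is independent of $(\xv,\Wm)$. We require $(\dim\yv)/N$, $\lVert\Bm_k\rVert$, $\lVert\bm\Sigma\rVert$ and $\lVert\bm\Sigma^{-1}\rVert$ to be bounded. Below, $C$ denotes constants independent of $N$ and $\xv$.

\begin{lemma}[Concentration]\label{lem:conc}
For a linear observation, put $\psi(\xv)=\EE[-\frac1N\log f_\mu(\yv\mid\Wm)\mid\xv]$. For all $\xv$ satisfying the power constraints, $|\psi(\xv)|\le C$ and
\begin{align*}
 \EE\Big[\big|-\tfrac1N\log f_\mu(\yv\mid\Wm)-\psi(\xv)\big|\ \Big|\ \xv\Big]\le C/\sqrt N .
\end{align*}
If $\xv\sim\nu=\mu(\cdot\mid\Ac)$, then $\EE|\log f_\nu(\yv\mid\Wm)-\log f_\mu(\yv\mid\Wm)|\le1-\log\mu(\Ac)$.
\end{lemma}
\begin{IEEEproof}
Write $\nv=\bm\Sigma^{1/2}\zv$ and ${\bf r}(\xv')=\zv+\sum_k\bm\Sigma^{-1/2}\Bm_k\Wm_k(\xv_k-\xv_k')$. Then $-\log f_\mu(\yv\mid\Wm)=\log\det(\pi\bm\Sigma)+\Xi$, where, by the Gibbs variational principle,
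\begin{align*}
 \Xi=-\log\int e^{-\lVert{\bf r}\rVert^2}d\mu=\min_{\mu'}\Big\{\int\lVert{\bf r}\rVert^2d\mu'+D(\mu'\Vert\mu)\Big\}.
\end{align*}
Thus $\sqrt\Xi$ is a minimum of functions that are $1$-Lipschitz in $\zv$ and $C\sqrt N$-Lipschitz in each $\Wm_k$. Theorem~\ref{th:haar}, the Gaussian Poincar\'e inequality and the Efron--Stein inequality give ${\rm Var}\sqrt\Xi\le C$. Also $0\le\sqrt\Xi\le\lVert\zv\rVert+C\sqrt N$. The first two claims follow, the second by the Cauchy--Schwarz inequality. For the last claim, use $f_\nu\le f_\mu/\mu(\Ac)$ and $\EE[f_\mu/f_\nu]\le1$.
\end{IEEEproof}

\begin{lemma}[Choice of the subset]\label{lem:reg}
Take countably many linear observations and sets $\Bc_N$ with $\liminf\mu(\Bc_N)>0$. There exist a subsequence and sets $\Ac_N\subset\Bc_N$ with $\log\mu(\Ac_N)=o(N)$ and the following property. When $\xv\sim\nu=\mu(\cdot\mid\Ac_N)$, for each observation, $-\frac1N\log f_\mu(\yv\mid\Wm)$ and $-\frac1N\log f_\nu(\yv\mid\Wm)$ converge in $L^1$ to the same constant.
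\end{lemma}
\begin{IEEEproof}
Let $\psi_1,\psi_2,\dots$ be the functions of Lemma~\ref{lem:conc}. Partition $\Bc_N$ according to the values of $\lfloor l\psi_i\rfloor$, $i\le l$. The number of cells is bounded in terms of $l$ alone. Let $l\to\infty$ so slowly that this number is $e^{o(N)}$, and let $\Ac_N$ be a cell of largest measure. Along a diagonal subsequence, each $\psi_i$ converges uniformly on $\Ac_N$ to a constant. Now apply Lemma~\ref{lem:conc}.
\end{IEEEproof}

Recall that $\Oc$ consists of the real symmetric $2\times2$ matrices $\Sm\succ0$ with off-diagonal entry $\tau>0$. The gradient $\Gm$ of a function on $\Oc$ is the symmetric matrix for which $dF=\tr(\Gm\,d\Sm)$. Write $Q_\tau(\Gm)=g_{12}+\tau\det\Gm$, and fix $\kappa\ge1$.

\begin{definition}\label{def:adm}
A continuous concave function $F$ on the closure of $\Oc$ is \emph{admissible} if $0\le F(\Sm)\le C\log(2+\tr\Sm)$ and, at points of differentiability in $\Oc$, its gradient satisfies:
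\begin{itemize}
\item[(a)] $0\preceq\Gm(\Sm)\preceq\kappa\Id$ and $\Gm(\Sm)\preceq\Sm^{-1}$;
\item[(b)] $Q_\tau(\Gm(\Sm))=0$;
\item[(c)] $\Gm(\Sm')\preceq\Gm(\Sm)$ whenever $\Sm\preceq\Sm'$.
\end{itemize}
\end{definition}

\begin{lemma}[Uniqueness]\label{lem:unique}
Two admissible functions that agree on diagonal matrices are equal.
\end{lemma}
\begin{IEEEproof}
Let $F$ and $U$ be the two functions. By symmetry it suffices to prove $F\ge U$.

\emph{Smoothing.} Fix $\Sm\in\Oc$. We claim that $U$ is differentiable at $\Sm+t\Id$ for every $t>0$ at which the concave function $t\mapsto U(\Sm+t\Id)$ is differentiable. Choose points of differentiability $\Sm^\pm$ within $\delta/2$ of $\Sm+(t\pm\delta)\Id$. By (c), every limit of gradients at $\Sm+t\Id$ lies between $\Gm(\Sm^+)$ and $\Gm(\Sm^-)$. As $\delta\to0$, the traces of these two matrices both tend to the derivative in $t$. Their difference is positive semidefinite, so it tends to zero. This proves the claim.

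Consequently $\tilde U(\Sm)=\frac1\epsilon\int_0^\epsilon U(\Sm+t\Id)\,dt$ is differentiable on $\Oc$, and $|\tilde U-U|\le2\kappa\epsilon$. Its gradient $\tilde\Gm$ is the mean of $\Gm_t=\nabla U(\Sm+t\Id)$ for $t$ uniform on $[0,\epsilon]$. It satisfies (a), and $\tilde g_{12}\le0$ by (b). The determinant is a quadratic form on $2\times2$ matrices. So, for independent $t$ and $t'$,
\begin{align*}
 \EE\det\Gm_t-\det\tilde\Gm=\tfrac12\,\EE\det(\Gm_t-\Gm_{t'})\ge0 ,
\end{align*}
because $\Gm_t-\Gm_{t'}$ is semidefinite by (c). All the points $\Sm+t\Id$ have the same $\tau$. Hence $Q_\tau(\tilde\Gm)\le0$.

\emph{Comparison.} Let $\chi(\Sm)=\tau+\kappa\tr\Sm-\log\det\Sm$, which is nonnegative, and let $\eta>0$. The function $F-\tilde U+\eta\chi$ tends to $+\infty$ as $\det\Sm\to0$ or $\tr\Sm\to\infty$. It therefore has a minimum on $\{\Sm\succ0,\ \tau\ge0\}$.

Suppose the minimum is at a point with $\tau>0$. There the concave function $F$ is touched from below by a differentiable function. So $F$ is differentiable at this point, with gradient $\Gm=\tilde\Gm-\eta\nabla\chi$. Put
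\begin{align*}
 \Mm=\tfrac12(\Gm+\tilde\Gm),\qquad
 \Bm=\tfrac12\begin{pmatrix}0&1\\1&0\end{pmatrix}+\tau\adj\Mm .
\end{align*}
Since $Q_\tau$ is quadratic and $\Bm$ is its gradient at $\Mm$,
\begin{align}\label{eq:contra}
 0\le Q_\tau(\Gm)-Q_\tau(\tilde\Gm)=\tr\big((\Gm-\tilde\Gm)\Bm\big)
 =-\eta\big[b_{12}+\kappa\tr\Bm-\tr(\Sm^{-1}\Bm)\big].
\end{align}
We bound the bracket from below. First, $b_{12}=\frac12-\tau m_{12}\ge\frac12$. Next, $\Mm\preceq\Sm^{-1}$ implies
\begin{align*}
 0\le\det(\Id-\Sm\Mm)=1-\tr(\Sm\Mm)+\det\Sm\det\Mm .
\end{align*}
Using also $0\preceq\Mm\preceq\kappa\Id$, we get
\begin{align*}
 \tr(\Sm^{-1}\Bm)=\tau\,\frac{\tr(\Sm\Mm)-1}{\det\Sm}\le\tau\det\Mm\le\kappa\tau\tr\Mm=\kappa\tr\Bm .
\end{align*}
The bracket in \eqref{eq:contra} is thus at least $\frac12$, a contradiction.

So the minimum is at $\tau=0$, where $F=U$. Therefore $F-\tilde U+\eta\chi\ge-2\kappa\epsilon$ on $\Oc$. Let $\eta\to0$ and then $\epsilon\to0$.
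\end{IEEEproof}

\begin{lemma}[Gaussian envelopes]\label{lem:U}
For $i=1,2$, let $\sigma_i:[0,\kappa_i]\to[0,\infty]$ be lower semicontinuous, with $\kappa_i\le\kappa$ and $\sigma_i(\kappa_i)=0$. Put $L_\pv(\Sm)=\log\det(\Id+\diag(\pv)\Sm)$. Then
\begin{align*}
 U(\Sm)=\min_{\pv\in[0,\kappa_1]\times[0,\kappa_2]}\big\{L_\pv(\Sm)+\sigma_1(p_1)+\sigma_2(p_2)\big\}
\end{align*}
is admissible.
\end{lemma}
\begin{IEEEproof}
As a minimum of uniformly Lipschitz concave functions, $U$ is continuous and concave. The growth bound follows by taking $\pv=(\kappa_1,\kappa_2)$. Where $U$ is differentiable, its gradient equals $\nabla L_\pv(\Sm)$ for every minimizer $\pv$. We have $\nabla L_\pv(\Sm)=(\Sm+\diag(\pv)^{-1})^{-1}$, extended by continuity to $p_i=0$. This matrix satisfies (a) and (b). It is nondecreasing in $\pv$ and nonincreasing in $\Sm$.

For (c) we use the lattice argument of Topkis \cite{topkis}. Let $\Sm\preceq\Sm'$ be points of differentiability with minimizers $\pv$ and $\pv'$. The function $L_\pv(\Sm)$ is submodular in $\pv$, since its mixed derivative has the sign of $-\tau^2$. The difference $L_\pv(\Sm')-L_\pv(\Sm)$ is nondecreasing in $\pv$. Together these facts give
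\begin{align*}
 L_{\pv\wedge\pv'}(\Sm')+L_{\pv\vee\pv'}(\Sm)\le L_{\pv'}(\Sm')+L_\pv(\Sm).
\end{align*}
The terms $\sigma_i$ have the same sum for the pair $(\pv\wedge\pv',\pv\vee\pv')$ as for $(\pv',\pv)$. So $\pv\wedge\pv'$ is a minimizer at $\Sm'$, and
\begin{align*}
 \nabla U(\Sm')=\nabla L_{\pv\wedge\pv'}(\Sm')\preceq\nabla L_\pv(\Sm)=\nabla U(\Sm).
\end{align*}
\end{IEEEproof}

\end{document}
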